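\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}

\title{Smooth Tropicalizations of Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The correspondence theorems for tropical homology and for the unipotent tropical fundamental group apply to varieties with a smooth tropicalization. By a theorem of Jell, the curves of positive genus with this property are the Mumford curves. We give a criterion for surfaces that involves only the components of a polarized semistable model. It shows that a maximally degenerate K3 surface has a smooth tropicalization whenever its monodromy fixes no transcendental $(-2)$-class, and that every quotient of the Drinfeld plane by a torsion-free cocompact lattice has one, Mumford's fake projective plane included. We also show that total degeneracy, which suffices for curves, does not suffice for surfaces. The proof constructs smooth tropical curves on the dual complex and lifts them to divisors.
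\end{abstract}

\maketitle

\section{Introduction}

A closed subvariety $U$ of an algebraic torus over a valued field $K$ is \emph{tropically smooth} if $\Trop(U)$ has weights one and is locally the Bergman fan of a matroid. Under this hypothesis, tropical geometry computes topological invariants. Itenberg--Katzarkov--Mikhalkin--Zharkov \cite{IKMZ} recover the homology of a general fiber from $\Trop(U)$, and Binder--Katz \cite{BK} recover its unipotent fundamental group. As Binder and Katz point out, the hypothesis is a strong one. It is also a property of an embedding, so the reach of these theorems depends on which varieties satisfy it for \emph{some} embedding.

Call a projective variety over $K$ \emph{tropically smooth} if, after a finite extension of $K$, it has a dense open subset isomorphic to a tropically smooth subvariety of a torus. Jell \cite{Jell} proved that a curve of positive genus has a smooth tropicalization exactly when it is a Mumford curve. In higher dimension, the examples we know in the literature are built from curves or come with equations, as linear spaces and complete intersections in toric varieties do. Gubler--Rabinoff--Werner \cite{GRW} embed any skeleton in a tropicalization. However, the divisors of the functions they use are not controlled, and the tropicalization may be singular.

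Our main theorem is a criterion for surfaces. It allows two kinds of components in the special fiber (Definition~\ref{d:pairs}). A \emph{wonderful} pair compactifies the complement of a line arrangement. A \emph{focus-focus} pair is a toric surface blown up at one smooth point of its boundary. Throughout, $K$ is either a complete discretely valued field with algebraically closed residue field $k$, of any characteristic, or the field of germs of meromorphic functions at $0\in\C$.

\begin{theorem}\label{t:main}
Let $X$ be a smooth projective surface over $K$ with a strictly semistable model $\cX$, and let $\cL$ be an ample line bundle on $\cX$. Suppose that for every component $V$ of the special fiber, with double curve $D$,
\begin{enumerate}
\item $(V,D)$ is wonderful or focus-focus, and
\item $\cL|_V$ has a section whose zero set is $D$.
\end{enumerate}
Then $X$ is tropically smooth. More precisely, after a finite extension of $K$ there are sections of a power of $\cL|_X$ whose divisors have simple normal crossings and whose ratios embed the complement $U$ as a tropically smooth subvariety of a torus. For a suitable polyhedral structure, the bounded faces of $\Trop(U)$ form a subdivision of the dual complex of $\cX$.
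\end{theorem}

The chief application needs neither equations nor a given model.

\begin{theorem}\label{t:k3}
Let $X$ be a projective K3 surface over the field of meromorphic germs, and let $N$ be the logarithm of the unipotent part of the monodromy on $H^2(X_t,\Z)$. Suppose that $N^2\neq0$ and that $\ker N$ contains no integral class of square $-2$ orthogonal to $\Pic(X_{\overline K})$. Then $X$ is tropically smooth.
\end{theorem}

The condition $N^2\neq 0$ is necessary, by \cite{IKMZ}. The second condition says that the monodromy invariant of Friedman--Scattone \cite{FS}, a vector in a hyperbolic lattice, avoids the locally finite family of root hyperplanes. It is automatic in Picard rank $19$, where $\ker N$ meets the transcendental lattice in an isotropic line. The bounded part of the resulting tropical K3 surface is the integral affine sphere of Kontsevich--Soibelman and Gross--Siebert \cite{KS,GS}. For complete intersections in toric varieties, such affine manifolds were related to tropical varieties by Yamamoto \cite{Yamamoto}.

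\begin{theorem}\label{t:drinfeld}
Let $F$ be a non-archimedean local field and $\Gamma\subset\mathrm{PGL}_3(F)$ a torsion-free cocompact lattice. The quotient of the Drinfeld plane by $\Gamma$ is tropically smooth over the completed maximal unramified extension of $F$, and it has a smooth tropicalization with fundamental group $\Gamma$. In particular, Mumford's fake projective plane is tropically smooth.
\end{theorem}

Some condition on the components is needed, because the direct analogue of Jell's theorem is false.

\begin{theorem}\label{t:counter}
There is a smooth projective surface over $\C((t))$ that is not tropically smooth, but has a strictly semistable model all of whose strata are rational.
\end{theorem}

These results fall short of a classification. We do not decide the case of K3 surfaces on a root hyperplane, and the proof is two-dimensional.

The proof of Theorem~\ref{t:main} takes place on the dual complex $B$, with affine functions as in Cartwright's tropical complexes \cite{Cartwright:complexes}. We show that a smooth tropical curve on $B$ lifts to $X$ when its complementary regions are contractible. This is a form of Viro's patchworking, and it plays the role of Jell's lifting theorem for break divisors \cite[Theorem~C]{Jell}. Most of the work goes into producing enough such curves. They must cross one another and the singular edges of $B$ with multiplicity one, and the ratios of their equations must generate the units on every stratum. Each focus-focus singularity is removed by two curves that end at it from opposite sides. For K3 surfaces we separate the singularities by nodal slides. That step adapts the use of Symington's surgeries by Engel--Friedman \cite{EF} and Alexeev--Engel--Thompson \cite{AET}.

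Section~\ref{s:models} describes the models and their affine structures. The tropical curves are built in Section~\ref{s:curves} and lifted in Section~\ref{s:lifting}, where the main theorem is proved. Section~\ref{s:k3} treats K3 surfaces, and Section~\ref{s:further} proves the two remaining theorems.

\section{Models and Affine Structures}\label{s:models}

\subsection{Admissible models}

Let $\cO$ be the valuation ring of $K$ and $t$ a uniformizer, with $\log|t|=-1$. All polyhedra and all constants below are rational. A \emph{pair} $(V,D)$ is a smooth projective surface over $k$ with a nodal curve, and we write $V^\circ=V\setminus D$. A \emph{corner blow-up} is a sequence of blow-ups at nodes of the boundary, the new boundary being the reduced preimage of the old one. Two pairs are \emph{equivalent} if they have a common corner blow-up.

\begin{definition}\label{d:pairs}
A pair is \emph{wonderful} if it is equivalent to the blow-up of $\PP^2$ at all intersection points of an arrangement of lines that are not all concurrent, with the preimage of the lines as boundary. It is \emph{focus-focus} if it is equivalent to the blow-up of $\PP^1\times\PP^1$ at $(0,-1)$, with the strict transform of the toric boundary. A polarized model $(\cX,\cL)$ is \emph{admissible} if a power of $\cL$ satisfies the hypotheses of Theorem~\ref{t:main}.
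\end{definition}

Toric pairs are wonderful, as is $\PP^1\times\PP^1$ with at least two fibers of each ruling. A focus-focus pair has
\[V^\circ=\{(\mathsf x,\mathsf y,\mathsf z)\mid \mathsf x\mathsf y=1+\mathsf z,\ \mathsf z\neq0\}.\]

Let $B$ be the dual complex of an admissible model. A vertex $v$ corresponds to a pair $(V_v,D_v)$, and an edge $e$ to a double curve $C_e\cong\PP^1$. Every edge lies in at least two triangles. We call it \emph{singular} if it lies in more than two.

We recall the following from \cite{KKMS}. Any polyhedral subdivision of $B$ is refined by a triangulation that is unimodular for the points with coordinates in $\frac1n\Z$, for some $n$, and whose triangles are the domains of linearity of a function $h$ convex on each old triangle. It defines a projective strictly semistable model over $\cO[t^{1/n}]$, which we call a \emph{refinement}. The pair $(V_x,D_x)$ at a vertex $x$ of a refinement depends only on $x\in B$, up to equivalence. If $x$ is interior to an edge $e$, the pair is wonderful with $V_x^\circ\cong C_e^\circ\times\Gm$, where $C_e^\circ$ is $C_e$ minus its triple points. If $x$ is interior to a triangle, the pair is toric. For a function $\psi$ that is linear on the new triangles, we have the $\Q$-line bundle
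\[\cL(\psi)=\cL\otimes\cO\Big(n\sum_x\psi(x)V_x\Big).\]
The bundle $\cL(\ve h)$ is ample for small $\ve>0$.

\begin{lemma}\label{l:admissible}
If $(V,D)$ is toric, focus-focus, or attached to an interior point of an edge, then every ample class on $V$ is a positive rational combination of all the components of $D$. A refinement of an admissible model is admissible.
\end{lemma}

\begin{proof}
In each case $\Gm$ acts on $(V,D)$, and $V^\circ$ has an invariant function $\mathsf z$ whose general fiber is an orbit. Let $L$ be ample. For small $\ve$, a multiple of $L-\ve D$ has an eigensection, which in the focus-focus case we choose nonzero at the fixed point $\mathsf x=\mathsf y=0$. Its divisor consists of boundary curves and closures of irreducible fibers of $\mathsf z$. Such a closure is linearly equivalent to the polar divisor of $\mathsf z$, which lies in $D$. This proves the first claim, and with it condition (2) for the new components of a refinement. On the old components, (2) survives pullback and a small twist.
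\end{proof}

\subsection{Affine functions}

A rational function $g$ on $V_x$ defines a germ $\log|g|$ at $x$. It is linear on triangles, vanishes at $x$, and has slope $-\ord_{C_e}g$ along $e$. A germ is \emph{affine} if it is a constant plus $\log|g|$ for a unit $g$ on $V_x^\circ$. Thus affine functions have integer slopes, and modulo constants they form the lattice $M_x=\cO(V_x^\circ)^*/k^*$. An affine function with a local minimum at $x$ is constant near $x$. We call $x$ \emph{flat} if $V_x^\circ$ is a torus. There are three local pictures.

\emph{Edges.} Let $e$ lie in $r$ triangles, and let $y_i$ be the lattice distance to $e$ on the $i$th triangle, extended by zero. Let $w$ be an affine function on the open star of $e$ with slope one along $e$. The \emph{bend} of $jw+\sum b_iy_i+c$ is $\sum b_i$. The affine functions are those with integer slopes and bend zero.

\emph{Wonderful vertices.} If $l_i$ are equations of the lines, then $M_v$ is generated by the \emph{roots} $\log|l_i/l_j|$. They embed the open star of $v$ in the Bergman fan of the arrangement, and they generate $M_x$ at each of its points. A singular edge at $v$ corresponds to a line or to an intersection point. Hence every root has slope $0$ or $\pm1$ along it, and some root vanishes on it without vanishing near it.

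\emph{Focus-focus vertices.} On the open star of such a vertex $p$, put $\xi=\log|\mathsf x|$, $\eta=\log|\mathsf y|$ and $\zeta=\log|\mathsf z|$, so that $\xi+\eta=\max(0,\zeta)$. The function $\zeta$ is affine. Its zero set consists of two \emph{invariant rays}. The function $\xi$ is affine off the invariant ray where $\xi\le0$, and $\eta$ is affine off the other one. At each point other than $p$, the function $\zeta$ and one of $\xi,\eta$ are affine coordinates. We call $\xi,\eta,\pm\zeta$ the \emph{roots} at $p$.

Until the end of Section~\ref{s:lifting} we fix an admissible model. By Lemma~\ref{l:admissible}, we may suppose that $B$ is simplicial and that the invariant rays run along edges. Replace $\cL$ by a power and write $\cL|_{V_v}=\cO(\sum a_eC_e)$ with $a_e>0$. Let $\varphi_v$ be the function on the open star of $v$ that is linear on triangles, vanishes at $v$, and has slopes $a_e$. For $x$ in this star, $\cL^m(\psi)|_{V_x}$ is the class of the boundary divisor whose coefficients are the slopes of $m\varphi_v+\psi$ at $x$. Therefore the $\varphi_v$ differ by affine functions on overlaps, and their bend along $e$ is $\deg\cL|_{C_e}>0$.

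\section{Tropical Curves on the Dual Complex}\label{s:curves}

\subsection{Definitions}

In this section, vertices, edges and triangles are those of $B$.

\begin{definition}
A \emph{potential of degree $m$} is a piecewise linear function $\psi$ on $B$ such that $\Psi=m\varphi_v+\psi$ is locally a maximum of finitely many affine functions. Near a focus-focus vertex we also allow $\Psi$ to be an affine function plus $\xi$ or $\eta$. The \emph{curve} $C(\psi)$ is the set where $\Psi$ is not affine. A \emph{region} is a component of its complement, and a \emph{leg} is a segment of $C(\psi)$ ending at a focus-focus vertex.
\end{definition}

\begin{definition}
Let $G$ be a finite union of segments containing the singular edges. A potential is \emph{transverse to $G$} if the following holds near every point of $C(\psi)\cap G$ that is not a vertex: $G$ is a segment through the point, and
\[\Psi=\ell+\max(0,nu)\]
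where $n\ge1$, the functions $\ell,u$ are affine, and $u$ has slope $\pm1$ along $G$.

A potential is \emph{smooth} if it is transverse to the singular edges and, near every point $x\in C(\psi)$ that is not a vertex, $\Psi$ is either $\ell+\max(0,u)$ with $u\in M_x$ primitive, or $\ell+\max(0,u,u')$ with $x$ flat and $u,u'$ a basis of $M_x$.
\end{definition}

At a flat point, transversality of one curve to another says that their primitive directions have determinant $\pm1$. This is a symmetric condition.

A \emph{band} is either the open star of an edge, or the set $\{\alpha>0\}$ in the open star of a vertex, where $\alpha$ is a root. The incidence graph of the open edges and triangles meeting a band has no cycle. Indeed, at a wonderful vertex $\{\alpha>0\}$ cuts out in the link the tree formed by one line, all but one of the points on it, and the adjacent open arcs. At a focus-focus vertex it cuts out a proper subset of a circle.

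\begin{definition}
A potential is \emph{small} if
\begin{enumerate}
\item each vertex $v$ lies in a region $R_v$, or is the end of a leg surrounded by a region $R_v$;
\item the closures $\overline{R_v}$ are disjoint, and $\overline{R_v}$ lies in the open star of $v$; and
\item the closure of every other region lies in a band.
\end{enumerate}
\end{definition}

\begin{lemma}\label{l:regions}
Let $\psi$ be small and transverse to the singular edges. Then its regions are contractible. At a point not on a leg, distinct local components of $B\setminus C(\psi)$ lie in distinct regions.
\end{lemma}

\begin{proof}
The function $\Psi$ is convex on each closed triangle. Let $\ell$ be its germ at $v$, extended linearly over the triangles at $v$. Then $\Psi-\ell\ge0$, and its zero set is star-shaped about $v$. The region $R_v$ is the interior of this set, with the leg removed if there is one. Both claims follow for $R_v$.

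Let $R$ be another region. Call the components of its intersections with open edges and open triangles its \emph{pieces}. They are convex, and $R$ is homotopy equivalent to their adjacency graph. A piece in an edge is adjacent to exactly one piece in each triangle containing that edge. A piece $P$ in a triangle is adjacent to at most one piece in a given side $e$. Indeed, $\Psi|_e$ is linear between two points of $\overline P\cap e\cap R$. So $\Psi$ is affine near the segment joining them, by transversality if $e$ is singular and by convexity in a planar chart otherwise.

Thus the adjacency graph is immersed in the incidence graph of a band. It is therefore an embedded tree. So $R$ is contractible and has at most one piece in each cell. Its pieces in the star of an edge of the band all carry the same affine function, which gives the second claim.
\end{proof}

\subsection{Smoothing}

\begin{lemma}\label{l:smoothing}
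Let $\psi$ be small and transverse to $G$, and let $W$ be a neighborhood of $C(\psi)$. There are smooth small potentials $\psi'$ of the same degree, arbitrarily close to $\psi$ and transverse to $G$, such that $\psi'-\psi$ is locally constant off $W$ and near the vertices.
\end{lemma}

\begin{proof}
Call the points of $C(\psi)$ where at least three local components of the complement meet its \emph{nodes}. They are flat and lie off $G$. The slopes of $\Psi$ at a node span a lattice polygon. Call the components of the rest of $C(\psi)$ its \emph{walls}.

We write $\Psi$ locally as a maximum of labelled affine functions. Each region contributes its own function. A wall along which $\Psi=\ell+\max(0,nu)$ contributes $\ell+ju$ for $0<j<n$. A node contributes, for each interior lattice point of its polygon, the function with that slope which agrees with $\Psi$ at the node. If we add a sufficiently small constant to each labelled function, the local maxima still glue to a potential.

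Add $0$ for a region and $\ve j(n-j)$ for a wall. For a node, add $\ve$ times the sum of a large constant and a strictly concave function of the lattice point. Every lattice point of every polygon is then a vertex of the induced subdivision. Now perturb all the constants generically. By Lemma~\ref{l:regions}, the lattice points of one polygon have distinct labels, except for the two sides of a leg. That exception is harmless, since two heights can be normalized by an affine function. So each polygon is triangulated using all of its lattice points, and the triangles are unimodular by Pick's formula.

The new potential is therefore smooth. Near $G$, a wall has only been replaced by parallel walls. Each new region lies near a node or a multiple wall, and these lie in the closure of a region other than the $R_v$. So the potential is small.
\end{proof}

\subsection{Existence of a smooth potential}

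\begin{prop}\label{p:first}
There is a smooth small potential $\psi_0$ of positive degree without legs. Moreover, on each invariant ray at a focus-focus vertex $p$ there is a segment from $p$, reaching beyond $\overline{R_p}$, to which $\psi_0$ is transverse.
\end{prop}

We call these segments \emph{stubs}, and write $G_0$ for the union of the stubs and the singular edges.

\begin{proof}
Let $\beta$ be the minimum of the three barycentric coordinates on each triangle. For small $\ve>0$, the function $\varphi_v'=\varphi_v-\ve\beta$ is positive away from $v$. It has positive bend along the edges and along the segments joining barycenters to vertices. Put
\[\rho_v=\sum_\alpha\max(0,\alpha),\]
where $\alpha$ runs over the roots at $v$. This is positive away from $v$ and has positive bend along each singular edge at $v$. Choose $\lambda$ with $\lambda\varphi'_v\ge2\rho_v$ for all $v$. For small $\delta>0$, the functions
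\[F=n\max(\rho_v+\lambda\delta,\ \lambda\varphi_v')\]
agree with $n\lambda\varphi'_v$ outside small neighborhoods of the vertices. Take $n$ so that $n\lambda$ and all slopes are integers, and so that the bends of $n\rho_v$ and $n\lambda\varphi_v'$ along each singular edge are at least the number $r$ of triangles containing it.

We first move the curve off a singular edge $e$. The function $F|_e$ has two break points. Near the interval $I$ between them, $F=\max(f_1,f_2,f_3)$, where the $f_i$ have slopes $j_1<j_2<j_3$ along $e$ and bends at least $r$. For an integer $j_1<j<j_3$, let $jw+\sum b_iy_i+c$ be the convex combination of two consecutive $f_i$ with slope $j$. As $\sum b_i\geq r$, there are integers $n_i<b_i$ with $\sum n_i=0$. The affine function $\ell_j=jw+\sum n_iy_i+c$ satisfies $\ell_j\le F$ near $I$, with equality only at points of $I$. So for small $\ve'>0$ we may replace $F$ near $I$ by its maximum with the functions
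\[\ell_j+\ve'(j-j_1)(j_3-j),\qquad j_1<j<j_3.\]
Each of these is the maximum on an interval of $e$, and $f_2$ is nowhere the maximum on $e$.

Next, replace $\rho_v$ by $\sum_\alpha\max(0,\alpha-\delta_\alpha)$ for generic $0<\delta_\alpha\ll\ve'$. We obtain a potential that is affine near the vertices. Follow a singular edge $e$ from a vertex. Only the roots of slope one contribute near $e$, and their walls cross $e$ transversely at distinct points. After these come the walls between the functions of slopes $j_1,j_1+1,\dots,j_3$, all of which are now affine near $e$. Hence the potential is transverse to the singular edges. On an invariant ray only one root is positive, and it has slope one. This gives the stubs.

Consider a region containing no vertex. If it comes from $\rho_v$, then $\alpha\ge\delta_\alpha$ on its closure for some root $\alpha$. If it comes from $\varphi'_v$ or some $\ell_j$, its closure lies in the open star of an edge. So the potential is small, and we conclude by Lemma~\ref{l:smoothing}.
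\end{proof}

\subsection{Prescribing a monomial}

The next lemma changes the affine function on one region by a prescribed amount without losing transversality.

\begin{lemma}\label{l:key}
Let $\psi$ be a smooth small potential without legs, transverse to $G$. Let $R$ be a region and $W$ a neighborhood of $\partial R$. Let $u$ be affine near $\overline R$, or let $R=R_p$ and $u\in\{\xi,\eta\}$. In the second case, suppose that the ray along which $u$ bends meets $G\cap\overline R$, apart from $p$, only in crossings of determinant $\pm1$ inside $R$.

Then for all large $m$ there is a small potential $\psi'$ of degree $m\deg\psi$, transverse to $G$, with $\psi'=m\psi$ off $R\cup W$ and $\psi'=m\psi+u+\mathrm{const}$ on $R$. The set $C(\psi')$ does not depend on $m$.
\end{lemma}

\begin{proof}
The affine function $\Psi|_R$ extends to a neighborhood of $\overline R$. Let $z\ge0$ be the difference between $\Psi$ and this extension, so that $\overline R=\{z=0\}$. For small $\delta$, the collar $\{0<z\le\delta\}$ lies in $W$ and meets $G$ only in finitely many segments that start on $\partial R$ and miss $C(\psi)$. Along the $i$th segment, $z$ has slope one and $u=b_i+n_iz$ with $n_i\in\Z$. Shrink $\delta$ so that any two of the lines $u=b_i+n_iz$ in the $(z,u)$-plane are equal or disjoint over $(0,\delta]$.

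Choose a piecewise linear function $\theta$ on $[0,\delta]$ with integer slopes such that
\begin{enumerate}
\item on $[0,\delta/2]$ it is a constant less than all values of $u$ on $\{z\le\delta\}$;
\item near $\delta$ it is greater than all these values; and
\item its graph meets the line $u=b_i+n_iz$ exactly once, with slope $n_i+1$.
\end{enumerate}
To do this, draw short crossing segments for the lines from bottom to top, at increasing values of $z$. Then join them by zigzags with integer slopes that stay between consecutive lines.

Write $\theta=A_0-A_1$, where the $A_i$ are convex, have integer slopes, are constant on $[0,\delta/2]$, and break only where $\theta$ does. For large $m$, add to both the same constant and the same positive multiple of $\max(0,z-\delta/4)$, so that $A_0(z)=mz$ near $\delta$. Replace $mz$ on $\{z\le\delta\}$ by
\[\max\big(A_0(z),\ u+A_1(z)\big).\]
As the $A_i$ are convex and nondecreasing, this defines a potential $\psi'$ with the stated values. Changing $m$ changes only the weights of its curve.

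On the $i$th segment of $G$, the curve consists of level sets of $z$ and the single wall $u=\theta(z)$. Along that segment $z$ has slope $1$, and $u-\theta(z)$ has slope $-1$ at the wall. The leg, if there is one, is transverse to $G$ by hypothesis. So $\psi'$ is transverse to $G$.

The region $R$ has grown to $\{z<\delta/4\}$, minus the leg. Every other region of $\psi'$ lies in a region of $\psi$. If it lies in some $R_v\neq R$ and does not contain $v$, then it lies in the collar, because the set where $\Psi'$ agrees with its germ at $v$ is star-shaped. In that case $\overline R$ meets $\overline{R_v}$, so $\overline R$ and its collar lie in a band. Hence $\psi'$ is small when $\delta$ is small.
\end{proof}

\subsection{A generating family}

Fix $\psi_0$ as in Proposition~\ref{p:first}. For each of its regions $R$ choose a finite set $\mathcal U_R$ of functions near $\overline R$, as follows. If $R=R_p$ for a focus-focus vertex $p$, take $\{0,\xi,\eta,\zeta\}$. Otherwise, take $0$ together with affine functions that separate points and generate every $M_x$ near $\overline R$. These exist by the three local pictures. Let $A$ be the set consisting of the pairs $(R,u)$ with $u\in\mathcal U_R$, the regions $R$, and three symbols $1,2,3$.

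\begin{prop}\label{p:family}
There are smooth small potentials $\psi_a$ for $a\in A$, all of the same positive degree, a constant $c>0$, and neighborhoods $N_R$ of the sets $\overline R$, with the following properties.
\begin{enumerate}
\item No three of the curves $C(\psi_a)$ meet. Two meet only transversely at flat points, or at a focus-focus vertex $p$. The only legs are those of $\psi_{(R_p,\xi)}$ and $\psi_{(R_p,\eta)}$.
\item On $N_R$, the function $\Psi_{(R,0)}$ is affine and $\psi_{(R,u)}-\psi_{(R,0)}-u$ is constant.
\item The curve $C(\psi_R)$ misses $\overline R$. For $i=1,2,3$, we have $\psi_R-\psi_i>c$ on $\overline R$ and $\psi_R-\psi_i<c$ off $N_R$.
\end{enumerate}
\end{prop}

\begin{proof}
For each $a$, perturb $\psi_0$ by adding a small constant to the affine function of every region. Add $3\ve$ on $R$ if $a=(R,u)$, add $\ve$ on $R$ if $a=R$, and in all cases add further generic constants of size less than $\ve/10$. Near a node of $C(\psi_0)$, the resulting curves are generic translates of one tropical line. Elsewhere they are disjoint and parallel. So each potential is transverse to the union of $G_0$ and the other curves. Let $N_R=\{z<2\ve\}$, where $z$ is the function attached to $\psi_0$ and $R$ in the proof of Lemma~\ref{l:key}.

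Apply Lemma~\ref{l:key} in turn to each $a=(R,u)$ with $u\ne0$, using the enlarged region $R$ of that potential. Take for $G$ the union of $G_0$ and the current curves of the other potentials, omitting the stub along which $u$ bends if there is one. Since transversality is symmetric, every potential stays transverse to the others. The curves do not depend on $m$, so we may use one large $m$ throughout and multiply the remaining potentials by it. Finally, apply Lemma~\ref{l:smoothing} to each potential in turn, with the same choice of $G$. The claims hold with $c=m\ve/2$.
\end{proof}

\section{Lifting and the Main Theorem}\label{s:lifting}

\subsection{Lifting smooth potentials}

Let $\psi$ be a smooth small potential of degree $m$. Pass to a refinement on which $\psi$ is linear on triangles and $\cN=\cL^m(\psi)$ is a line bundle. Write $X_0$ for its special fiber. At a vertex $x$ of the refinement, up to an affine function, $\Psi$ is one of
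\[0,\qquad\max(0,\log|g|),\qquad\max(0,\log|g|,\log|g'|),\qquad\log|\mathsf x|,\qquad\log|\mathsf y|.\]
The corresponding \emph{monomials} $\{1\}$, $\{1,g\}$, $\{1,g,g'\}$, $\{\mathsf x\}$, $\{\mathsf y\}$ are sections of $\cN|_{V_x}$. They are in bijection with the local components of $B\setminus C(\psi)$ at $x$.

\begin{prop}\label{p:lift}
There is a section of $\cN$ whose restriction to every $V_x$ is a linear combination of the monomials at $x$ with all coefficients nonzero.
\end{prop}

\begin{proof}
We claim that the monomials form a basis of $H^0(V_x,\cN)$, and that the higher cohomology vanishes. In the first case this holds because $V_x$ is rational. In the second, $V_x^\circ\cong C^\circ\times\Gm$ for a rational curve $C^\circ$, with $g$ as the second coordinate. So $\cN|_{V_x}$ is the pullback of $\cO(1)$ under a ruling $g\colon V_x\to\PP^1$. In the third, it is the pullback of $\cO(1)$ under a birational morphism to $\PP^2$. In the last two, it is $\cO(E)$ for the $(-1)$-curve $E$ on which $\mathsf x$ or $\mathsf y$ vanishes.

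On a double curve $C_e$, the bundle $\cN$ has degree one if $e\subset C(\psi)$ and degree zero otherwise. In the first case $e$ lies in two triangles, and there is a basis of sections each of which vanishes at one of the two triple points. Hence $H^*(X_0,\cN)$ is computed by the Mayer--Vietoris complex
\[\bigoplus_xH^0(V_x,\cN)\to\bigoplus_eH^0(C_e,\cN)\to\bigoplus_{\text{triangles}}k.\]

For a region $R$, let $\widehat R$ be the complex obtained by gluing the closed triangles of $\overline R$ along the edges not in $C(\psi)$. Our basis elements are in bijection with the cells of the complexes $\widehat R$. The restriction of a basis element is a combination, with nonzero coefficients, of the basis elements of the incident cells. At the end of a leg this is the identity $\mathsf x=1/\mathsf y+\mathsf z/\mathsf y$ or its analogue for $\mathsf y$, whose terms belong to the two sides of the leg. So the complex is the direct sum of the cochain complexes of the $\widehat R$ with coefficients in rank one local systems.

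Now $\widehat R$ is homotopy equivalent to $R$, which is contractible by Lemma~\ref{l:regions}. Thus $H^1(X_0,\cN)=0$, and each region carries a section of $\cN|_{X_0}$ involving all of its monomials. The sum of these sections lifts to the model because $H^1(X_0,\cN)=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

We use the following results of \cite{GRW}, over the completed algebraic closure of $K$. Let $(\cX,\cH)$ be a strictly semistable pair and $U=X\setminus\cH$. There is a proper retraction of $U^{\mathrm{an}}$ onto a skeleton $S$. It has one face $\sigma\times\R_{\ge0}^j$ for each component of the intersection of the stratum of a simplex $\sigma$ with $j$ components of $\cH$. For a morphism $f$ from $U$ to a torus, the tropicalization map factors through a map on $S$ that is integral affine on faces. Suppose that $f$ is generically finite onto a closed subvariety $Y$. Then the image of $S$ is $\Trop(Y)$. Moreover, $\deg f$ times the weight at a general point is the sum of the lattice indices of the faces above that point.

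\begin{proof}[Proof of Theorem~\ref{t:main}]
Take the potentials of Proposition~\ref{p:family}, and one refinement adapted to all of them. Let $s_a$ be the sections given by Proposition~\ref{p:lift}, with divisors $\cH_a$, and put $\cH=\sum\cH_a$. On $X$ they are sections of one power of $\cL$.

\emph{The pair.} By Proposition~\ref{p:family}(1), the restriction of $\cH$ to $V_x$ is one of the following: empty; a fiber $g=\mathrm{const}$ of $C^\circ\times\Gm$; a general line in a torus; two such fibers in a torus with coordinates $g,g'$; or the two curves $\mathsf x=0$ and $\mathsf y=0$. In each case $D_x+\cH|_{V_x}$ has simple normal crossings and defines a wonderful pair. In the last case that pair is a corner blow-up of $\PP^1\times\PP^1$ with the fibers $\mathsf x\in\{0,\infty\}$ and $\mathsf z\in\{0,-1,\infty\}$.

So $(\cX,\cH)$ is strictly semistable, and the intersections that define the faces of $S$ are connected. A point $y\in S$ is therefore determined by its projection $x\in B$ and by coordinates $d_a(y)\ge0$, where $d_a(y)=0$ unless $x\in C(\psi_a)$. We have
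\[\log|s_a/s_b|(y)=\psi_a(x)-d_a(y)-\psi_b(x)+d_b(y).\]
Let $f\colon U\to\Gm^A/\Gm$ be given by the $s_a$.

\emph{The map on $S$ is injective.} Let $y,y'$ have the same image, and let them lie over $x,x'\in B$. Choose $R$ with $x\in\overline R$, and $i\in\{1,2,3\}$ with $x'\notin C(\psi_i)$. By Proposition~\ref{p:family}(3),
\[c<\log|s_R/s_i|(y)=\log|s_R/s_i|(y')\le\psi_R(x')-\psi_i(x'),\]
so $x'\in N_R$. Over $N_R$, the function $\log|s_{(R,u)}/s_{(R,0)}|$ is $u-d_{(R,u)}$ up to a constant. Here $d_{(R,u)}=0$ except over a leg, where $u\le0$. At a focus-focus vertex we thus recover $\zeta$, $\max(0,\xi)$ and $\max(0,\eta)$, which separate points. In the other cases we recover all $u\in\mathcal U_R$. So $x=x'$. Since $d_{(R,0)}$ vanishes over $N_R$, all the $d_a$ agree, and $y=y'$.

\emph{The image is locally a Bergman fan.} Let $x\in\overline R$ be a vertex of the refinement. After scaling, the functions $s_{(R,u)}/s_{(R,0)}$ with $u$ affine at $x$ reduce to generators of the units of $V_x^\circ$ modulo constants. The function $s_a/s_{(R,0)}$ reduces to an equation of $\cH_a\cap V_x^\circ$. So the characters of the torus surject onto the units of $V_x^\circ\setminus\cH$ modulo constants. The tangent cone of $S$ at $x$ is the boundary complex of the wonderful pair $(V_x,D_x+\cH|_{V_x})$. It therefore maps isomorphically onto the Bergman fan of $V_x^\circ\setminus\cH$, placed in a saturated sublattice. This is a Bergman fan in the whole lattice, as one sees by adding parallel elements to the matroid. Every face of $S$ contains a vertex. So all tangent cones of the image are Bergman fans, and all lattice indices are one.

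\emph{The map $f$ is a closed embedding.} The map on $S$ is proper, hence so is $f$. As $U$ is the complement of an ample divisor, $f$ is finite. Let $Y=f(U)$. By the multiplicity formula, $U\to Y$ is birational and all weights of $\Trop(Y)$ are one. So $Y$ is tropically smooth. It is then sch\"on by \cite[Corollary~10]{Cartwright:Grobner}, and in particular smooth. Hence $U\cong Y$.
\end{proof}

\section{K3 Surfaces}\label{s:k3}

\subsection{Anticanonical pairs}

In this subsection $V$ is a complex rational surface and $D$ is an anticanonical cycle of rational curves. An \emph{interior exceptional curve} is a $(-1)$-curve not in $D$; it meets $D$ once. Some corner blow-up of $(V,D)$ is obtained from a toric pair by blowing up smooth points of the boundary \cite[Proposition~1.3]{GHK}. The number of these blow-ups is the \emph{charge}, and it equals the Euler characteristic of $V^\circ$. Pairs of charge zero are toric, and pairs of charge one are focus-focus.

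Let $D^\perp\subset\Pic(V)$ be the lattice orthogonal to the components of $D$. It is unchanged by corner blow-ups. If two disjoint interior exceptional curves meet the same component of $D$, their difference is a $(-2)$-class in $D^\perp$. We call a $\Q$-divisor \emph{positive} if it is effective with support $D$.

\begin{lemma}\label{l:decomposition}
Let $(V,D)$ have nonzero charge, and let $L$ be an ample class orthogonal to no $(-2)$-class of $D^\perp$. On some corner blow-up,
\[L\equiv Z+P+L_1,\]
where $Z$ is positive, $P\neq0$ is an effective combination of disjoint interior exceptional curves, and $L_1$ is nef and trivial on those curves.
\end{lemma}

\begin{proof}
We induct on the Picard rank. Let $s>0$ be the rational number for which $L'=L+sK_V=L-sD$ is nef but not ample.

Suppose that $L'$ is big. The curves of $L'$-degree zero are disjoint $(-1)$-curves. Let $\pi\colon(V,D)\to(\bar V,\bar D)$ contract them, so that $L'=\pi^*\bar L$ with $\bar L$ ample. If they all lie in $D$, apply induction to $\bar L$ and add $sD$. Otherwise, use
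\[L=sD+\ve\pi^*\bar D+\pi^*(\bar L-\ve\bar D),\]
noting that $\pi^*\bar D$ is the sum of $D$ and the contracted curves.

Suppose that $L'=bF$, where $b>0$ and $F$ is the fiber class of a conic bundle. Its singular fibers are pairs of $(-1)$-curves. We are done if, on a corner blow-up, $F$ is an interior exceptional curve plus boundary curves. This happens if a singular fiber has exactly one component in $D$. It also happens if a node of $D$ lies on a fiber with no component in $D$, by blowing up the node. If neither occurs, then $D$ contains a fiber and $L$ is the class of a positive divisor.

The remaining possibility is $L'=0$. Then $V$ is a del Pezzo surface, and again $L$ is the class of a positive divisor.

In the two unresolved cases, $D^\perp$ is orthogonal to $L$, so it contains no $(-2)$-class. It suffices to find a divisor $P$ as in the statement whose class lies in the span of the boundary, for then $L-\ve P$ is positive. If $D^\perp=0$, any interior exceptional curve on a corner blow-up will do. So assume $D^\perp\neq0$.

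In the conic bundle case, at most one singular fiber lies outside $D$, since two would give a $(-2)$-class in $D^\perp$. As $D^\perp\ne0$, there is exactly one, and the horizontal part of $D$ is an irreducible bisection. Then $D$ contains just one fiber, which we make smooth by a corner blow-down. Now $K_V^2=7$, the class $-K_V$ is nef, and there are no $(-2)$-curves. So in both cases we may suppose that $V$ is a del Pezzo surface. After further contractions, $D$ contains no $(-1)$-curve.

On $\PP^1\times\PP^1$, the lattice $K_V^\perp$ is generated by a $(-2)$-class, so that surface is excluded. Hence $V$ is the blow-up of $\PP^2$ at smooth points of a nodal cubic. There is at most one point on each component. There are at most two points in all, since three would give the $(-2)$-class $H-E_1-E_2-E_3$, where $H$ is the class of a line. As $D^\perp\neq0$, the cubic is irreducible with one point, or a line and a conic with one point on each.

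Let $Q$ be the component of degree $d\ge2$, let $q$ be the point on it, and let $o$ be a node of the cubic. Let $T_1$ be the line $oq$, and let $T_2$ be the tangent line at $o$ to a branch of $Q$. On $V$ we have $T_1+(d-1)T_2\sim Q$, and both lines meet $D$ only at $o$. On a corner blow-up over $o$ they become disjoint interior exceptional curves. Take $P=T_1+(d-1)T_2$ there.
\end{proof}

\subsection{Proof of Theorem~\ref{t:k3}}

By Theorem~\ref{t:main} and Lemma~\ref{l:admissible}, it suffices to find a projective strictly semistable model whose components are anticanonical pairs of charge at most one.

\begin{proof}
\emph{A projective Kulikov model.} Extend $K$ so that $\Pic(X)=\Pic(X_{\overline K})$ and $X$ has a projective semistable model. The monodromy is then unipotent. The semistable minimal model program \cite[Chapter~7]{KM} gives a projective $\Q$-factorial terminal model $\cX$ with reduced special fiber, such that $(\cX,X_0)$ is dlt and $K_{\cX}$ is nef. As $K_X$ is trivial, so is $K_{\cX}$.

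On a Gorenstein terminal threefold, $\Q$-Cartier divisors are Cartier \cite[Lemma~5.1]{Kawamata}. So the components of $X_0$ are Cartier. Their intersections are normal, and it follows that $\cX$ is strictly semistable along the double curves. Elsewhere $X_0$ has at worst Du Val points, by adjunction.

A Du Val point would give a vanishing cycle of square $-2$. It is orthogonal to $\Pic(X)$, because line bundles on $X$ extend to $\cX$. It lies in $\ker N$, because the local monodromy is finite. This is excluded by hypothesis. Thus $\cX$ is a projective Kulikov model. Since $N^2\ne0$, its components $(V_v,D_v)$ are anticanonical pairs \cite{FM}.

A $(-2)$-class in $D_v^\perp$, extended by zero over $X_0$, gives a $(-2)$-class in $\ker N$. So it pairs nontrivially with some line bundle on $\cX$. By the Hodge index theorem, the hyperplanes orthogonal to these classes are locally finite in the ample cone. Hence there is an ample $\cL$ such that
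\begin{equation}\tag{$*$}
\text{for all $v$, no $(-2)$-class of $D_v^\perp$ is orthogonal to $\cL|_{V_v}$.}
\end{equation}
Refinements and twists by vertical divisors preserve $(*)$.

\emph{Lowering the charge.} Let $V=V_v$ have charge at least two, and put $L=\cL|_V$. After a refinement and a small twist, the decomposition $L\equiv Z+P+L_1$ of Lemma~\ref{l:decomposition} holds on $V$ itself. Let $\gamma$ be the function on the star of $v$ that vanishes at $v$ and has the coefficients of $Z$ as slopes. Put $\chi=\max(0,\delta-\gamma)$ for small $\delta>0$, extended by zero. For $0<s<1$,
\[\cL(s\chi)|_V\equiv L-sZ\equiv(1-s)L+s(P+L_1),\]
and this has positive degree on every boundary curve. At points near $v$ other than $v$, let $\varphi$ be a convex function representing $\cL$. Then $\cL(s\chi)$ is represented by $\max(\varphi,\varphi-s\gamma+s\delta)$. This function is convex and has positive bend along all the old edges.

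Take a refinement on which $\chi$ is linear on triangles, with its function $h$. All neighbors of $V$ are now toric. For $s$ in a compact subinterval of $(0,1)$ and small $\ve$, the bundle $\cN=\cL(s\chi+\ve h)$ is ample on every component but $V$. On $V$ it is an ample class plus $s(P+L_1)$. Its degrees on the curves of $P$ are positive for $s$ near $0$ and negative for $s$ near $1$. So for a suitable $s$, the bundle $\cN|_V$ is nef and big, and its curves of degree zero form a nonempty set of components $E_j$ of $P$. By $(*)$, they meet distinct components of the boundary.

Each $E_j$ has normal bundle $\cO(-1)^2$. Flopping it contracts $E_j$ in $V$ and blows up a boundary point of the adjacent toric component \cite{FM}. After the flops, the transform of $\cN$ is ample on every component except these neighbors, where it is the pullback of an ample class. Adding a small multiple of $V$ makes it ample, since $V$ has degree one on the new curves.

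We obtain a projective Kulikov model. The charge of $V$ has dropped, the altered neighbors have charge one, and the other charges are unchanged. Condition $(*)$ persists, because $D_v^\perp$ has been replaced by a sublattice and $D^\perp=0$ in charge one. We finish by induction.
\end{proof}

\section{Uniformized Surfaces and a Counterexample}\label{s:further}

\subsection{Proof of Theorem~\ref{t:drinfeld}}

Let $q$ be the order of the residue field of $F$, and put $n=q^2+q+1$. By \cite{Mustafin,Mumford}, the quotient of Drinfeld's formal scheme by $\Gamma$ algebraizes to a semistable model with ample dualizing sheaf $\omega$. Its dual complex is the quotient of the building of $\mathrm{PGL}_3(F)$ by $\Gamma$. The normalization $V$ of each component is the blow-up of $\PP^2$ at its $\mathbb F_q$-points. The boundary consists of the $n$ rational lines $T_i$ and the $n$ exceptional curves $E_i$, so the pair is wonderful. Since $\sum T_i\sim nH-(q+1)\sum E_i$,
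\[\omega|_V\sim(n-3)H-(q-1)\sum E_i\equiv\Big(1-\frac3n\Big)\sum T_i+\Big(2-\frac{3(q+1)}n\Big)\sum E_i.\]
Both coefficients are positive. Choose a $\Gamma$-invariant refinement with simplicial quotient. It gives a strictly semistable model, which is admissible by the proof of Lemma~\ref{l:admissible}. So Theorem~\ref{t:main} applies. The tropicalization retracts onto the dual complex, whose fundamental group is $\Gamma$. \qed

\subsection{Proof of Theorem~\ref{t:counter}}

Let $Y\to\PP^1$ be a complex rational elliptic surface with six fibers of type $I_2$, over $a_1,\dots,a_6\in\C$. Let $C$ be the curve
\[w^2=\prod_{i=1}^6\big((s-a_i)^2-4t^2\big)\]
over $K=\C((t))$, and put $X=C\times_{\PP^1}Y$.

The special fiber of the minimal regular model $\mathcal C$ of $C$ consists of two lines $\Lambda,\Lambda'$, which map isomorphically to $\PP^1$, joined by six rational curves lying over the $a_i$. Near $a_i$, the model $\mathcal C$ resolves $uv=t^2$, with $s-a_i=u+v$. It follows that $\mathcal C\times_{\PP^1}Y$ is strictly semistable except at finitely many points of the form $xy=tz$. Blowing up one ruled component over each $a_i$ is a small resolution of these points. All strata of the resulting model are rational.

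Suppose that, over a finite extension, an open subset $U\subset X$ is tropically smooth. Let $\nu$ be the divisorial valuation given by the copy of $Y$ over $\Lambda$. Translate $U$ in its torus so that $\nu$ tropicalizes to the origin, and let $\mathcal U$ be its closure over the valuation ring. The special fiber $U_0$ is an initial degeneration of $U$. So it is the complement of a line arrangement \cite[Proposition~4.2]{KP}, and $\mathcal U$ is smooth \cite[Corollary~10]{Cartwright:Grobner}.

The smooth locus of the minimal regular model of a curve of positive genus has the N\'eron mapping property \cite[Theorem~1.1]{LT}. So $U\to C$ extends to a morphism from $\mathcal U$ to that locus. The center of $\nu$ lies in $U_0$ and maps to the generic point of $\Lambda$. We obtain a dominant morphism
\[U_0\to\Lambda\setminus\{a_1,\dots,a_6\}.\]

If the center of $\nu$ is all of $U_0$, then $U_0$ is birational to $Y$ over $\Lambda$. This gives a pencil of plane curves whose general member is irreducible of genus one, and six of whose members are unions of lines. But a pencil with irreducible general member of degree greater than one has at most four such members \cite{Yuzvinsky}.

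Otherwise the center is a curve. By \cite[Proposition~3]{Abhyankar}, the residue field $\C(Y)$ of $\nu$ is then a rational function field over a finite extension of $\C(\Lambda)$. This is impossible, because the generic fiber of $Y\to\Lambda$ has genus one. \qed

\end{document}
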